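\documentclass[runningheads]{llncs}

\usepackage{amssymb,amsmath}
\usepackage[boxed,vlined]{algorithm2e}
\usepackage{hyperref}
\DontPrintSemicolon

\newcommand{\bp}{\operatorname{bp}}
\newcommand{\rec}{\operatorname{rec}}
\newcommand{\opt}{\operatorname{OPT}}
\newcommand{\optm}{\operatorname{OPT}_{\mathrm{mon}}}

\let\doendproof\endproof
\renewcommand\endproof{~\hfill\qed\doendproof}

\begin{document}

\title{Approximating Block Crossings of Metro Lines\\ on General Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Approximating Block Crossings on General Graphs}
\institute{}
\maketitle

\begin{abstract}
  A \emph{block crossing} in a metro map exchanges two adjacent groups of
  lines on an edge. Minimizing the number of block crossings is NP-hard, and
  nontrivial approximation ratios have been known only for networks that are
  trees. We give a deterministic polynomial-time algorithm for all embedded
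  graphs. With at most $c$ lines per edge, it is an $O(\log c)$-approximation
  for the monotone problem, which forbids avoidable crossings, and an
  $O(\log^2 c)$-approximation for the unrestricted problem. The two optima
  can differ by a factor of $\Omega(\log c)$. We also determine, up to
  constant factors, the worst-case number of block crossings for $n$ lines
  that share $m$ edges and pairwise intersect in paths, for all $n$ and $m$.
  It is $\min\{n^2,\,n\sqrt m,\,n+m\sqrt n\}$ on general graphs and
  $\min\{n^2,\,n+(nm)^{2/3}\}$ on plane graphs.
\end{abstract}

\section{Introduction}
\label{sec:intro}

When several lines of a transportation network use the same track, a map
draws them side by side, and their order has to change wherever their routes
force them to cross. Fink and Pupyrev~\cite{fp} proposed to make these
changes by exchanging whole blocks of lines, and to minimize the number of
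exchanges. Their main theorem is a worst-case bound: $n$ lines that share $m$
edges can be ordered with $O(n\sqrt m)$ block crossings, and a family of
non-planar instances with $m=n$ needs that many.

We strengthen this theorem in two ways. First, we compare the number of block
crossings with the optimum of the given instance. Second, we find the right
worst-case bound for all $n$ and $m$, both for general and for plane networks.

\subsubsection{Motivation.}
A worst-case bound says little about a large network whose lines can be drawn
with few block crossings, although such networks gain the most from merging
crossings. An approximation algorithm covers them. It has to handle cycles,
since neither metro networks nor the routing graphs used in edge
bundling~\cite{bhnp} are usually trees. Whether such an algorithm exists was
left open in~\cite{fp}.

\subsubsection{Problem definition.}
We use the model of~\cite{fp}. The graph $G=(V,E)$ is \emph{embedded}, that
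is, it comes with a cyclic order of the edges at each vertex. It is
\emph{plane} if these orders stem from a planar drawing. We are given a set
$L$ of simple paths, the \emph{lines}. Every line ends in two vertices of
degree one, its \emph{terminals}, which no other line uses. Let $L_e$ be the
set of lines on edge $e$, and let
\[
  E'=\{e\in E: |L_e|\ge2\},\qquad n=|L|,\qquad m=|E'|,\qquad
  c=\max_{e\in E}|L_e|.
\]
We assume $c\ge2$. Note that $c\le n$.

A \emph{block move} exchanges two adjacent intervals of a sequence. A
\emph{solution} $\tau$ assigns to each edge $e$ a sequence of orders of $L_e$,
from one end of $e$ to the other, in which successive orders differ by a block
move. These moves are the \emph{block crossings}, and $|\tau|$ is their total
number. When we traverse an edge towards a vertex $v$, we picture it as
running from left to right and list its lines from top to bottom. The
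embedding orders the other edges at $v$ from top to bottom as well. A solution
must be \emph{consistent}: two lines that continue on different edges arrive
at $v$ in the order of these edges, and two lines that continue on the same
edge keep their order. Consequently, the lines that use two given edges at $v$
are consecutive on both of them, close to $v$.

A \emph{common subpath} of two lines is a maximal path with at least one edge
that lies on both. The lines part at each of its ends, so each end prescribes
their order. If the two prescriptions differ, we call the two lines together
with this subpath a \emph{conflict}. A solution is \emph{monotone} if any two
lines cross at most once on each common subpath. It then has one pairwise
crossing per conflict and no others.

\begin{problem}[\textbf{BCM}]
  Find a solution with the minimum number $\opt$ of block crossings.
\end{problem}

\begin{problem}[\textbf{MBCM}]
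  Find a monotone solution with the minimum number $\optm$ of block
  crossings.
\end{problem}

Fink and Pupyrev also require the \emph{path intersection property}: the
intersection of two lines is empty, a vertex, or a path. In that case a
solution is monotone if no two lines cross twice, which is their definition.
We need this property only for the worst-case upper bounds. All our lower
bounds hold with it.

\subsubsection{Our contribution.}
We keep the scheme of~\cite{fp}, which processes the edges one by one and
resolves every conflict at the first opportunity. There the order of the edges
is arbitrary. We show that a suitable order, together with sorting by
breakpoints, gives much stronger guarantees.

We first bound the cost of the scheme on one edge in terms of what an
arbitrary solution does nearby (Sec.~\ref{sec:edge}). From this we derive our
main result, an $O(\log c)$-approximation for MBCM on general graphs that is
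also an $O(\log^2c)$-approximation for BCM (Sec.~\ref{sec:graph}). We then
show that no algorithm with monotone output can approximate BCM within
$o(\log c)$.

Finally, we settle the worst case (Sec.~\ref{sec:worst}). For example, the
bound of~\cite{fp} drops from $n^{5/4}$ to $n$ when $m=\sqrt n$, and on plane
graphs it drops from $n^{3/2}$ to $n^{4/3}$ when $m=n$.
Table~\ref{table:results} lists the results.

\begin{table}[t]
  \centering
  \begin{tabular}{|l|c|c|c|}
    \hline
    & previous & \multicolumn{2}{c|}{this paper}\\
    \hline\hline
    ratio for MBCM & $O(c^2)$ & $O(\log c)$ & Thm.~\ref{thm:mbcm}\\
    ratio for BCM & $O(c^2)$ & $O(\log^2c)$ & Thm.~\ref{thm:bcm}\\
    largest $\optm/\opt$ & $\ge3/2$ \cite{fp} &
      $\Omega(\log c)$, $O(\log^2c)$ & Thms.~\ref{thm:bcm}, \ref{thm:gap}\\
    worst case, general & $O(n\sqrt m)$ \cite{fp} &
      $\Theta(\min\{n^2,n\sqrt m,n+m\sqrt n\})$ &
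      Thms.~\ref{thm:upper}, \ref{thm:lower}\\
    worst case, plane & $O(n\sqrt m)$ \cite{fp} &
      $\Theta(\min\{n^2,n+(nm)^{2/3}\})$ &
      Thms.~\ref{thm:upper}, \ref{thm:lower}\\
    \hline
  \end{tabular}
  \medskip
  \caption{Previous and new bounds for networks with cycles.}
  \label{table:results}
\end{table}

\subsubsection{Related work.}
Benkert et al.~\cite{benkert} introduced the minimization of pairwise
crossings of metro lines. With terminals of degree one it takes polynomial
time~\cite{noellenburg}, and one method is to process the edges in any
order~\cite{bhnp}. A block crossing comprises at most $c^2/4$ pairwise
crossings, so every monotone solution is a $c^2/4$-approximation for BCM and
MBCM. We know of no better earlier ratio for general graphs.

If only one edge carries several lines, BCM is sorting by
transpositions~\cite{bafna}, which is NP-hard~\cite{bulteau}. Fink and
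Pupyrev~\cite{fp} gave 3-approximations for both problems on paths and a
6-approximation for MBCM on upward trees. The journal version with
Wolff~\cite{fpw} adds NP-hardness on planar graphs of bounded degree with
bounded $c$. Alam et al.~\cite{afp} gave a 32-approximation for BCM on trees.
Block crossings have also been studied in storylines~\cite{vandijk} and
tanglegrams~\cite{dobler}.

Several of our tools come from elsewhere. Counting records in a random order
is the standard analysis of randomized search trees~\cite{seidel}. Charging an
unknown optimum once per level of a hierarchy is familiar from text
compression~\cite{gagie}. Bit reversal is a classical source of logarithmic
lower bounds~\cite{wilber}. In Sec.~\ref{sec:worst} we use a counting bound
known from distance preservers~\cite{coppersmith}, Sz\'ekely's crossing
argument~\cite{szekely}, and a variant of Elekes's point--line
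configuration~\cite{elekes}.

\section{Block Crossings on a Single Edge of a Network}
\label{sec:edge}

A \emph{neighbor pair} of a linear order is an ordered pair $(a,b)$ in which
$b$ directly follows $a$. For two orders $\pi$ and $\sigma$ of the same set,
the number $\bp(\pi,\sigma)$ of \emph{breakpoints} is the number of neighbor
pairs of $\pi$ that are not neighbor pairs of $\sigma$. This is half the size
of a symmetric difference, so $\bp$ is symmetric and satisfies the triangle
inequality. The following bounds are known~\cite{bafna,fp}.

\begin{lemma}
  \label{lem:sort}
  Transforming $\pi$ into $\sigma$ takes at least $\bp(\pi,\sigma)/3$ block
  moves. It can be done with at most $\bp(\pi,\sigma)$ block moves such that
  no two elements are exchanged twice.
\end{lemma}
\begin{proof}
  A move destroys at most three neighbor pairs. For the upper bound, cut
  $\pi$ at its breakpoints into $\bp(\pi,\sigma)+1$ intervals, which are also
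  intervals of $\sigma$. In the order given by $\sigma$, move each of them
  forward to its final position. The last one needs no move.
\end{proof}

\subsubsection{Ordering the lines on an edge.}
Fix a linear order of $E$. We say \emph{earlier} and \emph{later} with respect
to this order. We let the two lines of each conflict cross on its earliest
edge, and we create no other crossings. This determines the relative order of
any two lines at both ends of every edge that they share.

Let $e\in E'$ run from left to right. The \emph{forward trace} $F(a)$ of a line
$a\in L_e$ is the sequence of edges that $a$ uses after $e$, up to and
including the first edge earlier than $e$. If there is no such edge, the trace
extends to the terminal. No trace is a proper prefix of another. Hence we can
order the forward traces linearly, by comparing two of them from top to bottom
at the vertex where they part. \emph{Backward traces} $B(a)$ are defined in the
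same way on the left of $e$, and are also ordered from top to bottom. A
\emph{class} is a maximal set of lines with the same pair of traces.

\begin{lemma}
  \label{lem:scheme}
  The relative orders at the left and the right end of $e$ form linear orders
  $\lambda_e$ and $\rho_e$. They are sorted lexicographically by $(B,F)$ and by
  $(F,B)$, respectively, and they agree within each class. Hence we obtain, in
  polynomial time, a monotone solution with at most $\bp(\lambda_e,\rho_e)$
  block crossings on each edge $e\in E'$.
\end{lemma}
\begin{proof}
  Consider $a,b\in L_e$ at the left end of $e$. If $B(a)\ne B(b)$, their common
  subpath has no earlier edge to the left of $e$. So they do not cross there
  and are ordered by $B$. If $B(a)=B(b)$, their common subpath contains an
  earlier edge $g$ at the end of this trace, and they do not cross on $e$. If
  in addition $F(a)\ne F(b)$, they do not cross to the right of $e$ either, so
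  they are ordered by $F$. Finally, the lines of a class are ordered at both
  ends of $e$ as they are when leaving $g$, and this order is linear by
  induction on the edge order. The right end is symmetric. Consistency holds
  by construction, and Lemma~\ref{lem:sort} supplies the block moves.
\end{proof}

Up to a constant factor, no other way of breaking ties is cheaper.

\begin{lemma}
  \label{lem:ties}
  Let $\hat\lambda$ be any order of $L_e$ sorted by $B$, and let $\hat\rho$ be
  any order sorted by $F$. Then
  $\bp(\lambda_e,\rho_e)\le9\bp(\hat\lambda,\hat\rho)$.
\end{lemma}
\begin{proof}
  The common order within a class does not affect $\bp(\lambda_e,\rho_e)$, so
  we may assume that it is the one of $\hat\lambda$. Let
  $p=\bp(\hat\lambda,\hat\rho)$, and cut $\hat\lambda$ at the breakpoints into
  $p+1$ blocks. Both $B$ and $F$ are nondecreasing along a block. Hence the
  lines of a block have the same relative order in all four orders. This
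  settles the case $p=0$.

  Cut each block at the first and the last place where $B$ changes, and
  likewise for $F$. This yields at most five pieces. If $B$ is not constant on
  a piece, its values there lie strictly between its extreme values on the
  block. Then no line outside the block has a $B$-value in the range of the
  piece, because $\hat\lambda$ is sorted. The same holds for $F$.

  Suppose that a line $z$ outside a piece $P$ lies between two lines of $P$ in
  $\lambda_e$. Then $z$ is outside the block of $P$, and $B(z)$ is in the range
  of $P$. So $B$ is constant on $P\cup\{z\}$. Now $F(z)$ is in the range of
  $P$, so $F$ is constant on $P\cup\{z\}$ too. Thus $z$ lies between two lines
  of $P$ in $\hat\lambda$, which is impossible. Hence every piece is an
  interval of $\lambda_e$ and, with $B$ and $F$ exchanged, of $\rho_e$. We get
  $\bp(\lambda_e,\rho_e)\le5p+4\le9p$.
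\end{proof}

\subsubsection{Comparison with an arbitrary solution.}
Now let $\tau$ be any solution. In the rest of this section, positions and
crossings of lines refer to $\tau$. Choose a point on $e$ outside the block
crossings, and let $\mu_e$ be the order of $L_e$ there. The \emph{forward
stretch} of two lines of $L_e$ starts at this point and follows them to the
first vertex where they part or enter an edge earlier than $e$. A line is
\emph{outermost} at a vertex $v$ if it is the highest or the lowest of all
lines that use the same two edges at $v$.

\begin{definition}
  \label{def:broken}
  A neighbor pair of $\mu_e$ is \emph{broken} if it ceases to be a neighbor
  pair at a block crossing on its forward stretch. It is \emph{splitting} if
  it is not broken and its lines have different forward traces.

  A line $a\in L_e$ is a \emph{stray} if there are a line $a'\in L_e$ and a
  vertex $v$ on the forward stretch of $a$ and $a'$ such that $a$ is outermost
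  at $v$ and the two lines cross at least twice on the part of the stretch
  after $v$.
\end{definition}

By consistency, an unbroken pair remains a neighbor pair on its whole stretch.
Reversing the direction of $e$ gives backward versions of these notions. Let
$k_e$ be the number of broken pairs and $s_e$ the number of strays, both summed
over the two directions. If $\tau$ is monotone, then $s_e=0$.

\begin{lemma}
  \label{lem:local}
  We have $\bp(\lambda_e,\rho_e)\le27k_e+18s_e$. Moreover, in each direction
  there are fewer splitting pairs than distinct traces.
\end{lemma}
\begin{proof}
  Let $\hat\rho$ list $L_e$ by forward traces, with ties broken by the order in
  which the lines enter the last edge of their trace. Any two lines are then
  ordered in $\hat\rho$ as they are at the end of their forward stretch. Define
  $\hat\lambda$ likewise on the left. By Lemma~\ref{lem:ties}, the triangle
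  inequality, and symmetry, the first claim follows from
  \begin{equation}
    \label{eq:oneside}
    \bp(\mu_e,\hat\rho)\le3k+2s,
  \end{equation}
  where $k$ and $s$ count broken pairs and strays in the forward direction.

  We map every unbroken pair $(a,b)$ to a neighbor pair $\varphi(a,b)$ of
  $\hat\rho$. If $F(a)=F(b)$, let $\varphi(a,b)=(a,b)$. Otherwise $a$ and $b$
  part at a vertex $v$, where they arrive as neighbors. Let $X_a$ be the set of
  lines of $L_e$ that follow $a$ to $v$ and one edge further, and define $X_b$
  likewise. Both sets are intervals of $\hat\rho$. A line between them in
  $\hat\rho$ would arrive at $v$ between $a$ and $b$, so $X_b$ directly follows
  $X_a$. Let $\varphi(a,b)$ consist of the last line of $X_a$ and the first line
  of $X_b$ in $\hat\rho$.

  This image determines $v$, $X_a$, and $X_b$. These in turn determine $(a,b)$,
  because at $v$ the line $a$ is the lowest of $X_a$ and $b$ is the highest of
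  $X_b$. So $\varphi$ is injective, and exactly $k$ neighbor pairs of
  $\hat\rho$ lie outside its image. Splitting pairs are mapped to places where
  the trace changes in $\hat\rho$, which proves the second claim.

  A breakpoint counted in~\eqref{eq:oneside} is a broken pair, or a splitting
  pair $(a,b)$ in which $a$ is not last in $X_a$ or $b$ is not first in $X_b$.
  By symmetry, it suffices to show that at most $k+s$ splitting pairs have $a$
  not last in $X_a$. For such a pair, let $a^+\in X_a$ be the successor of $a$
  in $\hat\rho$. In all but at most $k$ cases, $(a,a^+)=\varphi(a',b')$ for some
  unbroken pair $(a',b')$. We claim that $a$ is then a stray.

  If $F(a')=F(b')$, then $(a,a^+)$ is a neighbor pair of $\mu_e$, and $a^+=b$
  contradicts $b\notin X_a$. So $(a',b')$ splits at the vertex $v'$ where $a$
  and $a^+$ part, which comes after $v$. In particular $a',b'\in X_a$. Hence
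  $b'\ne b$ and $a'\ne a$. Now compare $a$ and $a'$ at three places.
  \begin{itemize}
    \item At $v$, the line $a$ is the lowest of $X_a$, so it is below $a'$.
    \item At $v'$, the line $a'$ is the lowest of $X_{a'}$, which contains $a$.
      So $a$ is above $a'$.
    \item In $\hat\rho$, the line $a$ is the last of $X_{a'}$. So it is below
      $a'$ at the end of their stretch.
  \end{itemize}
  Thus they cross twice after $v$. Also, $a$ is outermost at $v$, since its
  neighbor $b$ leaves it there. This proves the claim and~\eqref{eq:oneside}.
\end{proof}

\section{Block Crossings on General Graphs}
\label{sec:graph}

Lemma~\ref{lem:local} charges the cost of an edge $e$ to block crossings that
are reached from $e$ over later edges only. We want an edge order in which no
block crossing is charged often, on average, whatever $\tau$ is.

A \emph{ray} is given by a line, a direction, and a starting edge on that line.
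It follows the line from this edge to the terminal. Let $Z$ be an ordered set
of edges, and let $z_1,z_2,\dots$ be the edges of $Z$ along a ray $r$. If $z_d$
is earlier than $z_1,\dots,z_{d-1}$, the subray of $r$ starting with $z_d$ is a
\emph{$Z$-record} of $r$. For a set $U$ of rays, $\rec_Z(U)$ is the set of all
$Z$-records of rays in $U$. We call the order of $Z$ \emph{balanced} if
\begin{equation}
  \label{eq:balanced}
  |\rec_Z(U)|\le j\,|U|+14\,c\,|Z|\,2^{-j/5}
\end{equation}
for all sets $U$ and all integers $j\ge0$. Lemma~\ref{lem:balanced} below finds
such an order in polynomial time. Algorithm~\ref{algo} applies it to a set of
edges that meets all conflicts.

\begin{algorithm}[t]
  \caption{Ordering the lines with a balanced edge order}
  \label{algo}
  Pick one edge from every conflict, and let $Z$ be the set of picked edges\;
  Order $E$, starting with $Z$ in a balanced order\;
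  \ForEach{edge $e\in E'$, in this order}{
    Compute $\lambda_e$ and $\rho_e$ (Lemma~\ref{lem:scheme})\;
    Transform $\lambda_e$ into $\rho_e$ by block moves
    (Lemma~\ref{lem:sort})\;}
\end{algorithm}

\begin{theorem}
  \label{thm:mbcm}
  On every embedded graph, Algorithm~\ref{algo} computes in polynomial time a
  monotone solution with $O(\log c)\cdot\optm$ block crossings.
\end{theorem}
\begin{proof}
  The output is a monotone solution by Lemma~\ref{lem:scheme}. The earliest
  edge of every conflict is in $Z$, so only edges of $Z$ receive crossings.

  Let $\tau$ be any solution. It has a pairwise crossing for each conflict, and
  hence $|Z|\le c^2|\tau|/4$. With $j=\lceil15\log_2c\rceil$,
  inequality~\eqref{eq:balanced} gives
  \begin{equation}
    \label{eq:records}
    |\rec_Z(U)|\le j\,|U|+4|\tau| .
  \end{equation}
  Traverse a block crossing of $\tau$ in either direction. It destroys at most
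  three neighbor pairs. For each of them, take the ray that starts with the
  edge of the block crossing and follows the upper line of the pair in the
  opposite direction. These rays form a set $U_1$ with $|U_1|\le6|\tau|$.

  Let $(a,b)$ be a broken pair for some direction of $e\in Z$, and consider
  the first block crossing that destroys it. All edges after $e$ up to this
  crossing are later than $e$. So the ray that starts with $e$ and follows $a$
  backward is a $Z$-record of a ray in $U_1$. This ray determines $e$, the
  direction, and the pair. Therefore
  \begin{equation}
    \label{eq:broken}
    \sum_{e\in Z}k_e\le|\rec_Z(U_1)|\le(6j+4)\,|\tau| .
  \end{equation}
  An optimal monotone solution has no strays. By Lemma~\ref{lem:local}, the
  output has at most $27(6j+4)\optm$ block crossings.
\end{proof}

\begin{lemma}
  \label{lem:balanced}
  Every edge set $Z$ has a balanced order, and one can be computed
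  deterministically in polynomial time.
\end{lemma}
\begin{proof}
  It suffices to consider the at most $2c|Z|$ rays that start with an edge of
  $Z$. Suppose that such a ray has a record at $z_d$, preceded by $i$ other
  records. We call $d$ the \emph{position} and $i$ the \emph{index} of this
  record, and we give the record the weight $2^i/d^2+1/\lfloor\sqrt d\rfloor$.
  Let $W$ be the total weight given out by all these rays.

  Order $Z$ uniformly at random. Position $d$ of a ray is a record with
  probability $1/d$, independently of the other positions. So the number $i$ of
  records before position $d$ satisfies
  $\mathbb E[2^i]=\prod_{q<d}(1+1/q)=d$. The expected weight given out by one
  ray is therefore at most
  \[
    \sum_{d\ge1}\frac1{d^2}+\sum_{d\ge1}\frac1{d\lfloor\sqrt d\rfloor}
    \le\frac{\pi^2}6+\sum_{q\ge1}\frac{2q+1}{q^3}<7 .
  \]
  We find an order with $W\le14c|Z|$ by choosing its edges from first to last,
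  each time minimizing the conditional expectation of $W$. This expectation is
  easy to compute. If $z_p$ is the first edge along a ray that has already been
  chosen, then the records at positions $p,p+1,\dots$ are determined, while
  $z_1,\dots,z_{p-1}$ are still in uniformly random order.

  Call a ray \emph{deep} if it is a record of index at least $j$ of some ray,
  say at position $d$. It is then also a record of the subrays starting with
  $z_1,\dots,z_d$, at positions $d,\dots,1$. So it receives weight at least
  $2^j/d^2+\sqrt d\ge2^{j/5}$. Hence there are at most $14c|Z|2^{-j/5}$ deep
  rays. Every ray has at most $j$ records that are not deep,
  and~\eqref{eq:balanced} follows.
\end{proof}

\subsubsection{Non-Monotone Block Crossings.}
To compare the same output with $\opt$, we have to count strays. We charge them
to broken pairs on other edges, at the price of a second logarithm.

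\begin{theorem}
  \label{thm:bcm}
  The output of Algorithm~\ref{algo} has $O(\log^2c)\cdot\opt$ block crossings.
\end{theorem}
\begin{proof}
  Let $\tau$ be optimal for BCM, and let $Y$ be the set of edges outside $Z$ on
  which $\tau$ has a block crossing. The orders $\lambda_e$ and $\rho_e$ do not
  depend on how $E\setminus Z$ is ordered. For the analysis we may thus assume
  that $Z$ is followed by $Y$ in a balanced order. Since
  $|Y|\le|\tau|\le c^2|\tau|/4$, the proof of~\eqref{eq:broken} also applies to
  $Y$. With the same $j$ as before,
  \begin{equation}
    \label{eq:brokenY}
    \sum_{f\in Z\cup Y}k_f\le2(6j+4)\,|\tau| .
  \end{equation}

  Take $f\in Z\cup Y$ with a direction. Partition $L_f$ into \emph{groups} of
  lines with the same backward trace. Cut $\mu_f$ into \emph{chains}, at every
  neighbor pair that is broken in some direction and at every pair that is
  splitting in the backward direction. Each chain lies in one group. By the
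  second claim of Lemma~\ref{lem:local}, the number of chains exceeds the number
  of groups by at most $k_f$. So at most $2k_f$ chains are not a whole group.
  For the first and the last line of each such chain, take the ray that starts
  with $f$ and follows the line backward. Let $U_2$ be the set of these rays,
  over all $f$ and both directions. By~\eqref{eq:brokenY},
  $|U_2|\le16(6j+4)|\tau|$.

  Let $a$ be a stray for some direction of $e\in Z$, with $a'$ and $v$ as in
  Definition~\ref{def:broken}. Let $Q$ be the part of their stretch after $v$,
  and let $f$ be the earliest edge of $Q$, directed away from $e$. As $Q$
  contains a crossing of $\tau$, we have $f\in Z\cup Y$. The backward trace of
  $a$ at $f$ includes the edge on which $a$ arrives at $v$, and it does not
  extend beyond $e$. So $a'$ is in the group of $a$ at $f$, and all lines of
  this group use the same two edges at $v$.

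  The line $a$ is first or last in its chain. Otherwise its two neighbors in the
  chain would enclose it at $v$, where it is outermost. Furthermore, $a'$ is not
  in the chain of $a$. If it were, all neighbor pairs between $a$ and $a'$
  would be unbroken in both directions. By consistency, the lines between them
  would accompany them, in unchanged order, along both of their stretches at
  $f$. But these stretches cover $Q$, where $a$ and $a'$ cross.

  Hence the ray that starts with $f$ and follows $a$ backward is in $U_2$. Its
  subray starting with $e$ is a $Z$-record, and it determines $e$, the
  direction, and $a$. By~\eqref{eq:records},
  $\sum_{e\in Z}s_e\le j|U_2|+4|\tau|=O(j^2|\tau|)$. Together
  with~\eqref{eq:broken} and Lemma~\ref{lem:local}, this proves the theorem.
\end{proof}

One of the two logarithms is unavoidable for any algorithm whose output is
monotone.

\begin{theorem}
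  \label{thm:gap}
  For arbitrarily large $c$, there are instances with the path intersection
  property on which $\optm=\Omega(\log c)\cdot\opt$ and $\opt>0$.
\end{theorem}
\begin{proof}
  We first ignore the path intersection property. Let $N=2^h$. Place edges
  $e_0,\dots,e_N$ in a row. For $0\le t<N$, connect the right end of $e_t$ to
  the left end of $e_{t+1}$ by an upper and a lower path of length two, which
  form \emph{cycle $t$}. The lines $0,\dots,N$ use all edges $e_t$, and their
  terminals are in this order on both sides. Thus $c=N+1$.

  Let $p_t$ be the number obtained by reversing the $h$ bits of $t$. Each cycle
  gets a sign. If cycle $t$ is positive, the lines $x\le p_t$ take its upper
  path and the others take its lower path. If it is negative, the paths are
  exchanged. One block crossing before and one after each negative cycle give a
  solution, so $\opt\le2N$.

  Now let $\tau$ be monotone. For $0\le u<N$, let $\mu_u$ be its order at the
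  left end of $e_u$. The \emph{length} of a neighbor pair $(x,y)$ is $|x-y|$.
  Let $D$ be the total length of the neighbor pairs of $\mu_0,\dots,\mu_{N-1}$.
  We bound $D$ from both sides.

  For a power of two $w\le N$, a \emph{window} of width $w$ is a set
  $\{gw,\dots,(g+1)w-1\}$ with $0\le g<N/w$. Cycle $t$ \emph{hits} it if it
  contains $p_t$. A window is hit exactly by the cycles $t=r+qN/w$ with
  $0\le q<w$, for some fixed $0\le r<N/w$.

  For lines $x<y$ at distance $d$, the set $\{x,\dots,y-1\}$ contains a window
  of width at least $d/4$, and each cycle that hits it separates $x$ from $y$.
  So a maximal piece of the drawing on which they are neighbors contributes at
  most $d\cdot4N/d=4N$ to $D$. Of these pieces, $N$ begin at the left end of
  $e_0$, one begins at the right end of each cycle, and at most three begin at
  each block crossing. Hence
  \begin{equation}
    \label{eq:D}
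    D\le4N(2N+3|\tau|) .
  \end{equation}

  For the lower bound, fix a width $8\le w\le N/4$ and an index $u$ with
  $\lfloor uw/N\rfloor\bmod8\in\{2,3,4,5\}$. Half of all $u$ qualify. Consider
  the last hit of a window before $e_u$ and its first hit after $e_u$. Both
  have $q\bmod8\in\{1,\dots,6\}$, so neither lies in the first or the last
  eighth of the window. These two cycles therefore bound the common subpath
  through $e_u$ of any two lines
  \[
    x\in[gw,\,gw+w/8]\quad\text{and}\quad y\in[(g+1)w-w/8,\,(g+1)w].
  \]
  If both cycles are positive, we call the window positive. Then all these $x$
  precede all these $y$ in $\mu_u$, by monotonicity. So no interval of $\mu_u$
  whose neighbor pairs have length at most $w/8$ can lead from a line
  $\ge(g+1)w$ to a line $\le gw$. If both cycles are negative, we call the
  window negative, and the opposite direction is excluded.

  Partition the windows into $N/(4w)$ consecutive quadruples. A quadruple is
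  \emph{blocking} if its windows are positive, negative, positive, and
  negative. Let $\{z-2w,\dots,z+2w-1\}$ be a blocking quadruple. Walk along
  $\mu_u$ from line $z$ towards line $0$, until the first line outside the open
  interval $(z-2w,z+2w)$. This walk passes a positive and a negative window in
  the same direction. So it contains a neighbor pair of length more than $w/8$
  with a line in that open interval. If $b(u,w)$ is the number of blocking
  quadruples, then $\mu_u$ has at least $b(u,w)/2$ neighbor pairs of length more
  than $w/8$. The powers of two below a length $d$ sum to less than $2d$, so
  \[
    2D\ge\sum_w\sum_u\frac w8\cdot\frac{b(u,w)}2 .
  \]
  The right-hand side depends only on the signs. For independent random signs,
  $\mathbb E[b(u,w)]=2^{-8}N/(4w)$. There are $h-4$ widths, so some choice of
  signs forces $D\ge(h-4)N^2/2^{16}$ for every monotone $\tau$.
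  With~\eqref{eq:D}, we get $\optm=\Omega(N\log N)$.

  Finally, take a finite covering graph whose girth exceeds twice the length of
  the lines. It exists because free groups are residually finite. Lift the
  embedding, and use all lifts of all lines. The girth ensures the path
  intersection property. Each lift of $e_u$ carries one lift of every line, and
  common subpaths lift to common subpaths. So $c$ is unchanged, and all bounds
  above are multiplied by the number of sheets.
\end{proof}

\section{Block Crossings in the Worst Case}
\label{sec:worst}

In this section we assume the path intersection property. It implies that all
lines containing two given edges use the same path between them. By
Lemma~\ref{lem:scheme}, an edge needs fewer block crossings than it has
classes. We now choose the edge order so that there are few classes.

\begin{theorem}
  \label{thm:upper}
  A monotone solution with $O(\min\{n^2,\,n\sqrt m,\,n+m\sqrt n\})$ block
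  crossings can be computed in polynomial time. If $G$ is plane, the bound
  improves to $O(\min\{n^2,\,n+(nm)^{2/3}\})$.
\end{theorem}
\begin{proof}
  Every monotone solution has at most $\binom n2$ block crossings, and the
  algorithm of~\cite{fp} finds one with $O(n\sqrt m)$. We construct a solution
  that meets the remaining bounds, and return the better of the two.

  Call the edges outside $E'$ \emph{private}. At the vertices incident to $E'$,
  the edges of $E'$ cut the cyclic orders into $2m$ sectors in total. For each
  nonempty sector at a vertex $v$, attach its private edges to a new vertex
  instead, and join this vertex to $v$ by a new edge in the sector, a
  \emph{gate}. Route the lines accordingly. The resulting instance $G^*$ still
  has the path intersection property. Every line that meets $E'$ has an
  \emph{entry gate} just before its first edge of $E'$ and an \emph{exit gate}
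  just after its last one.

  For $S\subseteq E'$, we define a simple graph $H_S$ whose nodes are the gates
  and the edges in $S$. For every line that meets $E'$, list its entry gate,
  its edges in $S$, and its exit gate in order, and join consecutive entries by
  a \emph{link}. Each link corresponds to a unique path of $G^*$. Let $t(i)$ be
  the maximum number of links with both ends in $S$, over all $S$ of size $i$.
  At most $2\min\{n,mi\}$ links join such a set $S$ to gates.

  Let $S_m=E'$. For $i=m,\dots,1$, choose $e_i\in S_i$ of minimum degree in
  $H_{S_i}$, and let $S_{i-1}=S_i\setminus\{e_i\}$. Apply
  Lemma~\ref{lem:scheme} to $G^*$ with the gates first, then $e_1,\dots,e_m$,
  and then the private edges.

  A line on $e_i$ passes this edge within one of its links in $H_{S_{i-1}}$.
  Both ends of the link are earlier than $e_i$, so the link determines the
  class of the line. It also determines $e_i$, the earliest edge of $E'$
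  strictly between its ends. Hence the number of block crossings on $E'$ is at
  most the number of distinct links in $H_{S_0},\dots,H_{S_m}$. The graph
  $H_{S_0}$ has at most $n$ links, and every link that is new in $H_{S_i}$ is
  incident to $e_i$. This gives the bound
  \begin{equation}
    \label{eq:links}
    n+\sum_{i=1}^m\frac{2t(i)+2\min\{n,mi\}}{i}
    \;\le\;n+6(nm)^{2/3}+2\sum_{i=1}^m\frac{t(i)}i ,
  \end{equation}
  where we used $\min\{n/i,m\}\le(n/i)^{2/3}m^{1/3}$.

  To return to $G$, discard the gates and their crossings. At each end of an
  edge of $E'$, the lines that continued on a common gate are consecutive. Sort
  them into the order of their private edges by Lemma~\ref{lem:sort}, with at
  most one move per line. Only pairs that crossed on the gate are exchanged, so
  the result is consistent and monotone. The number of extra moves is at most
  the number of times that a line changes between a private edge and $E'$. This
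  is at most $2n+2t(m)$, because the maximal private subpaths between two edges
  of $E'$ yield distinct links of $H_{E'}$.

  By Lemma~\ref{lem:links}, the total is $O(n+(nm)^{2/3}+m\sqrt n)$. This is
  $O(n+m\sqrt n)$, as $(nm)^{2/3}=n^{1/3}(m\sqrt n)^{2/3}$. For plane graphs,
  the total is $O(n+m+(nm)^{2/3})$. Here $m\le(nm)^{2/3}$ unless $m>n^2$, in
  which case the bound $n^2$ is the smaller one.
\end{proof}

\begin{lemma}
  \label{lem:links}
  We have $t(i)\le i\sqrt n$. If $G$ is plane, then $t(i)\le4i+4(in)^{2/3}$.
\end{lemma}
\begin{proof}
  Fix $S$ of size $i$ and number the lines. Assign each link within $S$ to the
  first line that produces it. Suppose that line $l$ receives $x_l$ links, and
  call them $(g_1,g_1'),(g_2,g_2'),\dots$ in order along $l$. For $p\le q$, no
  previous line contains both $g_p$ and $g_q'$, since it would produce
  $(g_p,g_p')$. Hence $\sum_l\binom{x_l+1}2\le\binom i2$. So
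  $\sum_lx_l^2\le i^2$, and $\sum_lx_l\le i\sqrt n$ by the Cauchy--Schwarz
  inequality.

  If $G$ is plane, draw the lines as curves according to any monotone solution.
  Two curves cross at most once, even if we count crossings inside vertices.
  For each $e\in S$, pinch the curves on $e$ to a point at a place without
  crossings. Draw each link within $S$ along the line to which it is assigned.
  This is a drawing of a simple graph on $i$ vertices with at most $n^2/2$
  crossings. By the crossing lemma~\cite{acns}, every drawing of a simple graph
  with $i$ vertices and $t\ge4i$ edges has at least $t^3/(100i^2)$ crossings.
  The bound follows.
\end{proof}

\paragraph{Worst-Case Examples.}
Both bounds are tight for all values of the parameters. As in~\cite{fp}, we
turn the points of an incidence structure into edges on which the lines are
reversed.

\begin{theorem}
  \label{thm:lower}
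  For all $n\ge2$ and $m\ge1$, there is an instance with the path intersection
  property, at most $n$ lines, and $|E'|\le m$ on which
  $\opt=\Omega(\min\{n^2,\,n\sqrt m,\,n+m\sqrt n\})$. There is also a plane
  instance of this kind on which $\opt=\Omega(\min\{n^2,\,n+(nm)^{2/3}\})$.
\end{theorem}
\begin{proof}
  Take points and lines such that two lines share at most one point. Replace
  each point by an edge, and route each line through the edges of its points,
  using new private edges in between and at its ends. Choose the embedding so
  that the two ends of each point's edge prescribe opposite orders. By
  Lemma~\ref{lem:sort}, a point on $d$ lines forces at least $(d-1)/3$ block
  crossings. A single point on all lines gives $\Omega(n)$ on a plane graph. In
  particular, we may assume $n\ge16$.

  If $m\le n$, choose a prime $q\in[\sqrt n/2,\sqrt n]$. Use the $q^2$
  non-vertical lines of the affine plane $\mathbb F_q^2$ and any
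  $\min\{m,q^2\}\ge m/4$ of its points. Each point is on $q$ lines, which gives
  $\Omega(m\sqrt n)$. If $n\le m\le n^2/4$, choose a prime
  $q\in[\sqrt m/2,\sqrt m]$. Use all $q^2$ points and all lines with one of
  $s=\min\{q,\lfloor n/q\rfloor\}\ge2$ fixed slopes. This gives
  $q^2(s-1)/3=\Omega(n\sqrt m)$. For larger $m$, the instance for
  $\lfloor n^2/4\rfloor$ gives $\Omega(n^2)$.

  For plane graphs, let $\nu=n/4$. It suffices to treat
  $\sqrt\nu\le m\le\nu^2$, since the claimed bound is $\Omega(n)$ below this
  range and $\Omega(n^2)$ from its upper end on. Let
  $k=\lfloor(m^2/\nu)^{1/3}\rfloor$ and $h=\lfloor(\nu^2/m)^{1/3}\rfloor$. In
  the real plane, take the $k^2h\le m$ points of
  $\{1,\dots,k\}\times\{1,\dots,kh\}$. Take the lines $y=\alpha x+\beta$ with
  integers $0\le\alpha\le h$ and $-kh<\beta\le kh$. There are at most
  $4kh^2\le n$ of them, and each point is on $h+1$ lines.

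  Clip the lines to a large box, and make their ends and all intersection
  points vertices. Expand each chosen point into a short edge, with the left
  halves of its lines attached at one end and the right halves at the other.
  The graph is plane, these short edges are the only shared ones, and each of
  them reverses its lines. Hence $\opt\ge k^2h^2/3=\Omega((nm)^{2/3})$.
\end{proof}

\section{Conclusion and Open Problems}
\label{sec:conclusion}

We showed that resolving every conflict on its earliest edge approximates both
MBCM and BCM on all embedded graphs, provided that the edges are ordered well.
We also determined the worst-case number of block crossings on general and on
plane graphs, up to constant factors.

The main remaining question is whether either problem has a constant-factor
approximation on general graphs. We have neither such an algorithm nor a
hardness result that excludes one. For BCM, Theorem~\ref{thm:gap} shows that
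it would have to create avoidable crossings. It is also open where the largest
ratio $\optm/\opt$ lies between $\log c$ and $\log^2c$. We know of no instance
on which Algorithm~\ref{algo} needs the second logarithm.

\begin{thebibliography}{10}

\bibitem{acns}
Ajtai, M., Chv\'atal, V., Newborn, M.M., Szemer\'edi, E.: Crossing-free
subgraphs. Ann. Discrete Math. 12, 9--12 (1982)

\bibitem{afp}
Alam, M.J., Fink, M., Pupyrev, S.: The bundled crossing number. In: GD 2016.
arXiv:1608.08161

\bibitem{bafna}
Bafna, V., Pevzner, P.A.: Sorting by transpositions. SIAM J. Discrete Math.
11(2), 224--240 (1998)

\bibitem{benkert}
Benkert, M., N\"ollenburg, M., Uno, T., Wolff, A.: Minimizing intra-edge
crossings in wiring diagrams and public transport maps. In: GD 2006. LNCS,
vol. 4372, pp. 270--281. Springer (2007)

\bibitem{bhnp}
Bereg, S., Holroyd, A.E., Nachmanson, L., Pupyrev, S.: Edge routing with
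ordered bundles. arXiv:1209.4227 (2012)

\bibitem{bulteau}
Bulteau, L., Fertin, G., Rusu, I.: Sorting by transpositions is difficult.
SIAM J. Discrete Math. 26(3), 1148--1180 (2012)

\bibitem{coppersmith}
Coppersmith, D., Elkin, M.: Sparse sourcewise and pairwise distance
preservers. SIAM J. Discrete Math. 20(2), 463--501 (2006)

\bibitem{vandijk}
van Dijk, T.C., Fink, M., Fischer, N., Lipp, F., Markfelder, P., Ravsky, A.,
Suri, S., Wolff, A.: Block crossings in storyline visualizations.
arXiv:1609.00321 (2016)

\bibitem{dobler}
Dobler, A., N\"ollenburg, M.: Block crossings in one-sided tanglegrams.
arXiv:2305.04682 (2023)

\bibitem{elekes}
Elekes, G.: Sums versus products in number theory, algebra and Erd\H{o}s
geometry. In: Paul Erd\H{o}s and His Mathematics II. Bolyai Soc. Math. Stud.,
vol. 11, pp. 241--290 (2002)

\bibitem{fp}
Fink, M., Pupyrev, S.: Ordering metro lines by block crossings.
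arXiv:1305.0069 (2013)

\bibitem{fpw}
Fink, M., Pupyrev, S., Wolff, A.: Ordering metro lines by block crossings.
J. Graph Algorithms Appl. 19(1), 111--153 (2015)

\bibitem{gagie}
Gagie, T., Navarro, G., Prezza, N.: On the approximation ratio of Lempel-Ziv
parsing. In: LATIN 2018. LNCS, vol. 10807, pp. 490--503. Springer (2018)

\bibitem{noellenburg}
N\"ollenburg, M.: An improved algorithm for the metro-line crossing
minimization problem. In: GD 2009. LNCS, vol. 5849, pp. 381--392. Springer
(2010)

\bibitem{seidel}
Seidel, R., Aragon, C.R.: Randomized search trees. Algorithmica 16, 464--497
(1996)

\bibitem{szekely}
Sz\'ekely, L.A.: Crossing numbers and hard Erd\H{o}s problems in discrete
geometry. Combin. Probab. Comput. 6(3), 353--358 (1997)

\bibitem{wilber}
Wilber, R.: Lower bounds for accessing binary search trees with rotations.
SIAM J. Comput. 18(1), 56--67 (1989)

\end{thebibliography}

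\end{document}
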